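\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\far}{\mathsf{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\si}{\mathsf{s}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
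\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\title{The exact $N$-uniform relaxation exponent of Kac's conservative particle system, for every Maxwell kernel and every moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kac's conservative $N$-particle system with Maxwell molecules in dimension $d\ge3$. Rousset proved that an initial moment of order $p>2$ yields a power law trend to equilibrium in quadratic Wasserstein distance, uniformly in $N$. We prove that, for all large $N$, the squared distance is at most $C\e^{-\lambda_pt}$ times this moment, with $C$ independent of $N$. Here $\lambda_p$ is the smaller of twice the linearized spectral gap and the dissipation rate of the $p$-th moment. The result holds for every $p>2$ and every angular kernel, with or without cut-off. The exponent is attained without any loss, even when the two rates coincide, and two counter-examples show that it is optimal in all cases. We deduce the estimate from a decay of the relative entropy with the same exponent.
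\end{abstract}

\section*{Introduction}

\paragraph{Kac's particle system}~

In Kac's model, $N$ velocities in $\R^d$ undergo random binary collisions which preserve momentum and energy. For Maxwell molecules, the collision rate is described by a measure $\beta$ on scattering angles, normalized by $\int\sin^2\theta\,\beta(\mathrm d\theta)=1$. One speaks of angular cut-off when $\beta$ is finite. The law $\pi_t$ of the system converges to the uniform distribution $\pi_\infty$ on the sphere of conservation laws. We determine the speed of this convergence, uniformly in $N$.

\paragraph{Literature}~

\emph{Kinetic equation, $N=+\infty$.} Convergence can be arbitrarily slow under the sole assumption of finite energy \cite{CL}. With enough moments and some regularity, it takes place at the rate of the linearized spectral gap \cite{CGT,DR}.

\emph{Spectral gap and entropy, $N<+\infty$.} The spectral gap is bounded below uniformly in $N$ (see \cite{CCL,CGL} for $d=3$), but $L^2$ norms are typically exponentially large in $N$. Entropy has the right scaling. However, the entropy production constant degenerates: for Kac's one-dimensional walk it equals $2/(N-1)$ \cite{Vil,GWX}.

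\emph{Wasserstein distances, $N<+\infty$.} Mischler and Mouhot \cite{MM} derived $N$-uniform relaxation from propagation of chaos. Rousset \cite{Rou} made Tanaka's coupling \cite{Tan} quantitative. For arbitrary exchangeable data he obtained a decay $t^{-\delta}$ of the quadratic Wasserstein distance $W_2$, under a moment bound of order $p>2(1+\delta)$. Cortez and Fontbona \cite{CF} extended this estimate and used it for uniform propagation of chaos. Algebraic relaxation plays the same role for the Landau system in \cite{FG,FLW}. For the one-dimensional walk, Hauray \cite{Hau} proved an $N$-uniform exponential contraction in a transport distance on energies.

\paragraph{Summary of results}~

Set
\[
\Phi_p=\int\Big(1-\cos^p\frac\theta2-\sin^p\frac\theta2\Big)\beta(\mathrm d\theta),\qquad \lambda_p=\min(1,\Phi_p).
\]
The linearized spectral gap is $1/2$. For every $\beta$, every $p>2$, all large $N$ and every exchangeable initial law, we prove
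\[
\boxed{W_2(\pi_t,\pi_\infty)^2\le C\,\E\av{|V_0|^p}\,\e^{-\lambda_pt}\qquad\text{for all }t\ge0,}
\]
where $\av{\cdot}$ is the average over particles. The exponent $\lambda_p$ cannot be increased.

Kernels with cut-off are the most delicate. A fraction $\e^{-b_0t}$ of the particles has not collided at time $t$, where $b_0$ is the mass of $\beta$, and $\lambda_p$ may be arbitrarily close to $b_0$. So we have to show that the singular part of the $N$-particle law disappears at almost the full rate $b_0$. We do so by following the entropy of a fraction of the particles, and by shrinking this fraction backwards in time. The result is an entropy contraction up to an additive constant. The constant is then removed by a stopping argument and the $L^2$ spectral gap.

Several tools are borrowed. Revealing the particles one at a time is the martingale method of Lu and Yau \cite{LuY}. Differential inequalities for marginal entropies were used by Lacker \cite{Lac} for mean field diffusions. Inequality \eqref{eq:DV} is the entropy difference lemma of Gao, Junge, LaRacuente and Li \cite{GJLL}. Decorrelation by conditioning appears in \cite{RT}, and the orthogonal decomposition of marginals in \cite{BGS}. Rousset's theorem is used to enter a fixed neighbourhood of equilibrium.

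\paragraph{Contents}~

Section~\ref{sec:not} contains notation and statements. Section~\ref{sec:lyap} gives the spectral gap and two Lyapunov functions. Section~\ref{sec:ent} proves the entropy inequality. The theorems and the counter-examples are established in Section~\ref{sec:proofs}.

\section{Notation and precise results}\label{sec:not}

\subsection{Kinetic theory}

Let $d\ge3$. For $v\in(\R^d)^N$, let $\mu_v$ be the empirical measure. We write $\av{\psi(v)}$ and $\av{\psi(v,v_*)}$ for integrals against $\mu_v$ and $\mu_v^{\otimes2}$, and $M_q=\av{|v|^q}$. The state space is
\[
\S_N=\{v:\ \av v=0,\ \av{|v|^2}=d\},
\]
with uniform probability $\pi_\infty$. It differs from that of \cite{Rou} by a dilation. The standard Gaussian law on $\R^d$ is $\gamma$, and $\gamma^k=\gamma^{\otimes k}$. The symbol $\|\cdot\|$ denotes $L^2$ norms. The energy of a velocity is $E=|v|^2/2$.

Put $\co=\cos(\theta/2)$ and $\si=\sin(\theta/2)$. A collision with angle $\theta$ maps $(v,v_*)$ to
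\[
v'=v+\si^2(v_*-v)+\co\si|v-v_*|\,\omega,\qquad v_*'=v+v_*-v',
\]
where $\omega$ is a uniform unit vector orthogonal to $v-v_*$. Hence
\begin{equation}\label{eq:energy}
E'=\co^2E+\si^2E_*+\co\si|v\wedge v_*|\,\zeta,\qquad |v\wedge v_*|\le2\sqrt{EE_*},
\end{equation}
where $\zeta\in[-1,1]$ is symmetric with variance $1/(d-1)$. Let $K^\theta_{ij}$ be the corresponding Markov operator on the pair $(i,j)$. The process $V_t$ has law $\pi_t$, semigroup $P_t$ and generator
\[
\cL=\frac1N\sum_{i<j}\cL_{ij},\qquad \cL_{ij}=\int(K^\theta_{ij}-1)\,\beta(\mathrm d\theta),\qquad \int\sin^2\theta\,\beta(\mathrm d\theta)=1.
\]
Replacing $\theta$ by $\pi-\theta$ exchanges the two outgoing particles, which does not affect exchangeable laws. We therefore assume that $\beta$ is carried by $(0,\pi/2]$, and we call $b_0\in[1,\infty]$ its mass. If $b_0=\infty$, the process is the limit of the processes with cut-off. Dynkin's formula then holds for $C^2$ functions. It holds as an upper bound for semiconcave functions, as one sees by touching them from above with $C^2$ functions.

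The function $q\mapsto\Phi_q$ is strictly concave and increases to $b_0$. Moreover $\Phi_2=0$, $\Phi_4=1/2$ and $\Phi_8<1$. For one-body observables,
\[
\cL\av\psi=\av{\cA\psi},\qquad \cA\psi(v,v_*)=\int\E[\psi(v')-\psi(v)]\,\beta(\mathrm d\theta).
\]
We use three classical facts; see \cite{Bob} for the last two.
\begin{enumerate}[(i)]
\item $K_{ij}^\theta$ is self-adjoint for $\pi_\infty$ and for $\gamma^N$, and does not raise the degree of polynomials. So $\cL$ preserves the spherical harmonics of each degree, and commutes with the heat semigroup $Q_s$ of $\S_N$.
\item \emph{Bobylev's identity.} Applying $K^\theta_{ij}$ to $\e^{\mathrm i\xi\cdot v}$ in the variable $v$ or in the variable $\xi$ gives the same result.
\item The linearized operator $\cA_1\psi(v)=\int[\cA\psi(v,v_*)+\cA\psi(v_*,v)]\gamma(\mathrm dv_*)$ is diagonal in the orthonormal basis of $L^2(\gamma)$ formed by the Burnett polynomials $\chi$. If $\chi$ has degree $D\ge1$ and angular degree $l$, its eigenvalue is $-\lambda_\chi$, where
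\[
\lambda_\chi=\int\big(1-\co^D\mathsf P_l(\co)-\si^D\mathsf P_l(\si)\big)\beta(\mathrm d\theta)
\]
and $\mathsf P_l$ is the Gegenbauer polynomial of $\S^{d-1}$ with $\mathsf P_l(1)=1$. Furthermore
\begin{equation}\label{eq:burnett}
\cA\chi(v,v_*)+\cA\chi(v_*,v)=-\lambda_\chi\big(\chi(v)+\chi(v_*)\big)+\sum c_{\chi'\chi''}\,\chi'(v)\chi''(v_*),
\end{equation}
with nonconstant $\chi',\chi''$ whose degrees add up to $D$.
\end{enumerate}
Collision invariants have $\lambda_\chi=0$. The $d+1$ \emph{slow} polynomials, with $(D,l)=(3,1)$ or $(4,0)$, have $\lambda_\chi=1/2$. All other $\lambda_\chi$ exceed a constant larger than $1/2$. Indeed, $\lambda_\chi$ equals $\frac d{2d-2}$ for $(2,2)$ and $\frac{3d}{4d-4}$ for $(3,3)$. It is larger than $\Phi_4$ if $D=4$ and $l>0$, and it is at least $\Phi_5$ if $D\ge5$.

\subsection{Distance and entropy}

Let $W_2$ be the quadratic Wasserstein distance with cost $\av{|u-v|^2}=\frac1N\sum_i|u_i-v_i|^2$. On exchangeable laws it coincides with the symmetrized distance of \cite{Rou}: apply a common uniform permutation to an optimally matched pair. The main theorem of \cite{Rou} states that for $\delta>0$ and $q>1$,
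\begin{equation}\label{eq:rousset}
\frac{\mathrm d^+}{\mathrm dt}W_2(\pi_t,\pi_\infty)\le-k_{\delta,q,N}\big(\E M_{2q(1+\delta)}(V_t)\big)^{-1/(2q\delta)}\,W_2(\pi_t,\pi_\infty)^{1+1/\delta},
\end{equation}
with $\liminf_Nk_{\delta,q,N}>0$.

Relative entropy is denoted $H(\cdot|\cdot)$. We omit the reference measure when it is $\pi_\infty$ or $\gamma^k$, and identify laws with their densities. The \emph{entropy inequality} is $\mu(\phi)\le H(\mu|\nu)+\log\nu(\e^\phi)$. For $L\ge1$, let $\cC_L$ be the set of symmetric probability densities $F\le\e^L$ on $(\S_N,\pi_\infty)$. It is preserved by $P_t$ and $Q_s$.

\subsection{Results}

\begin{The}\label{th:W}
Let $d\ge3$, let $\beta$ be any angular kernel and let $p>2$. There are $C$ and $N_0$, depending only on $(d,\beta,p)$, such that for all $N\ge N_0$, all exchangeable laws $\pi_0$ on $\S_N$ and all $t\ge0$,
\[
W_2(\pi_t,\pi_\infty)^2\le C\,\E M_p(V_0)\,\e^{-\lambda_pt}.
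\]
\end{The}

\begin{The}\label{th:H}
In the same setting, if $\pi_0$ has a density in $\cC_L$ with $L\ge N$, then
\[
H(\pi_t|\pi_\infty)\le C\,L\,\E M_p(V_0)\,\e^{-\lambda_pt}.
\]
\end{The}

\begin{Pro}[Optimality]\label{pro:opt}
Let $\mathcal W(t)$ be the supremum of $W_2(\pi_t,\pi_\infty)^2$ over $N\ge N_0$ and exchangeable $\pi_0$ with $\E M_p(V_0)\le A$, where $A$ is a large enough constant. Then $\mathcal W(t)\ge c\,\e^{-t}$ with $c>0$, and $\mathcal W(t)\ge\e^{-\Phi_pt+o(t)}$. Consequently
\[
\lim_{t\to\infty}t^{-1}\log\mathcal W(t)=-\lambda_p,
\]
and $\mathcal W(t)$ is of exact order $\e^{-t}$ if and only if $\Phi_p\ge1$.
\end{Pro}

\begin{Rem}~
\begin{enumerate}[(i)]
\item For isotropic scattering in $\R^3$, $\Phi_p=\frac32\frac{p-2}{p+2}$. Thus $W_2$ decays at the rate of the spectral gap exactly when $p\ge10$. For $\beta=\delta_{\pi/2}$, one has $\lambda_p=1-2^{1-p/2}$ and no finite moment suffices.
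\item Some restriction on $N$ is necessary. For $N=2$, $d=3$ and $\beta=\delta_{\pi/2}$, the harmonics of degree $4$ decay at rate $5/16<\lambda_6/2$.
\item Our constants depend on $\beta$ and are not explicit, unlike those of \eqref{eq:rousset}. When $\Phi_p<1$, we do not determine the subexponential factor in $\mathcal W(t)$.
\end{enumerate}
\end{Rem}

\paragraph{Conventions for the proofs of the theorems.} Decreasing $p$ if necessary, we assume $\lambda:=\Phi_p\le1$. Put $\iota=1$ if $\lambda=1$, and $\iota=0$ otherwise. Let $p''=\max(p-1,2)$ and fix $p'\in(p'',p)$. If $\iota=1$, then $p>8$ and we take $p'>8$. Fix $\lambda'>\lambda$ so close to $\lambda$ that
\[
\lambda'<\min(b_0,\,2\Phi_{1+p/2},\,\Phi_{p+2}),\qquad \lambda'<2\lambda_\chi\ \text{ whenever }2\lambda_\chi>\lambda,\qquad \lambda'<p'/8\ \text{ if }\iota=1.
\]
Positive constants $c,C$ never depend on $N$, on $L$ or on the initial law.

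\section{Spectral gap and Lyapunov functions}\label{sec:lyap}

\subsection{Moments and marginals}

For $q>2$ put $q''=\max(q-1,2)$, $a_q=\int(1-\co^q)\dd\beta$ and $a_q'=\int\si^q\dd\beta$, so that $\Phi_q=a_q-a_q'$. Then
\begin{equation}\label{eq:povzner}
\cA|\cdot|^q(v,v_*)=-a_q|v|^q+a'_q|v_*|^q+O\big(\max(|v|,|v_*|)^{q''}\min(|v|,|v_*|)^{q-q''}\big).
\end{equation}
Indeed, the left side is homogeneous of degree $q$, and the formula is exact if $v=0$ or $v_*=0$. By Taylor's formula at order two, the left side is bounded on the unit sphere and $(q-q'')$-H\"older near such points. Averaging \eqref{eq:povzner} gives
\begin{equation}\label{eq:mom}
\cL M_q\le-(\Phi_q-\eps)M_q+C_\eps\qquad(\eps>0).
\end{equation}
For the positive function $\psi_p=1+|v|^p-|v|^{p'}$, it gives, since $\Phi_{p'}<\Phi_p$,
\begin{equation}\label{eq:slack}
\cL\av{\psi_p}\le-\lambda\av{\psi_p}-cM_{p'}+C.
\end{equation}

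Let $\Gamma_n$ be the density of $(\sum x_i,\sum|x_i|^2)$ under $\gamma^n$, for $n\ge2$. Thus $\Gamma_n(a,b)$ is the $\mathcal N(0,n\,\mathrm{Id})$ density at $a$ times the chi-square density with $d(n-1)$ degrees of freedom at $b-|a|^2/n$. By Stirling's formula,
\[
\Gamma_n\le Cn^{-(d+1)/2},\qquad \int\sqrt{\Gamma_n}\le Cn^{(d+1)/4},
\]
and $\Gamma_n\ge c_An^{-(d+1)/2}$ within distance $A\sqrt n$ of $(0,dn)$, for large $n$. With $n=N-k$, the $k$-particle marginal of $\pi_\infty$ satisfies
\begin{equation}\label{eq:marg}
\frac{\mathrm d\pi_{\infty,k}}{\mathrm d\gamma^k}=\frac{\Gamma_n\big(-\sum_{i\le k}v_i,\ dN-\sum_{i\le k}|v_i|^2\big)}{\Gamma_N(0,dN)}\le C\Big(\frac Nn\Big)^{(d+1)/2}.
\end{equation}
We may therefore apply deviation bounds for independent variables to each half of the particles. For a law in $\cC_L$, a bounded $\psi$ and $x>0$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
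\P\Big(|\av\psi-\gamma(\psi)|>C\|\psi\|\sqrt{x/N}+C\|\psi\|_\infty x/N\Big)\le C\e^{L-x}.
\end{equation}

Call a configuration \emph{$\ell$-regular} if
\[
\av{E\one_{E>j}}\le C_0(1+j)^{d+3}\e^{-j}\qquad\text{for all integers }0\le j\le\ell,
\]
where $C_0=C_0(d)$ is large. Since $\gamma\big(\exp(E\one_{E>j}/(j+2))\big)\le1+C(1+j)^{d/2}\e^{-j}$, irregular configurations have $\pi_\infty$-probability at most $C\ell\exp(-cN\ell^2\e^{-\ell})$. Hence, for a law in $\cC_L$ with $\ell=\log(N/L)$ large,
\begin{equation}\label{eq:irr}
\P(\text{not $\ell$-regular})\le\e^{-4\ell}.
\end{equation}
For fixed $\ell$, every $v\in\S_N$ with $\mu_v$ weakly close to $\gamma$ is $\ell$-regular, because $\av{E\one_{E>j}}=d/2-\av{E\one_{E\le j}}$.

\subsection{A fixed number of particles}

Let $\beta_1$ be the restriction of $\beta$ to an interval $[\theta_0,\pi/2]$, $\theta_0>0$, with mass $b_1>0$. Set $K_{ij}=b_1^{-1}\int K^\theta_{ij}\,\beta_1(\mathrm d\theta)$. For a symmetric density $f$ with respect to $\pi_\infty$ or $\gamma^k$, put $\cD(f)=-\int\cL_{12}f\,\log f$. For every positive $u$,
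\begin{equation}\label{eq:DV}
\int f\log u\le\int f\log K_{ij}^2u+\cD(f)/b_1.
\end{equation}
This follows from \cite[Lemma 2.1]{GJLL}, whose proof we recall. With $K=K_{ij}$, Jensen's inequality and data processing give
\[
\int f\log K^2u\ge\int Kf\log Ku\ge H(Kf)-H(f)+\int f\log u .
\]
Finally $H(f)-H(Kf)\le\int(f-Kf)\log f\le\cD(f)/b_1$.

Let $g_n$ be the spectral gap of $-\cL$ on symmetric functions on $\S_n$.

\begin{Lem}\label{lem:fixed}
For each $n\ge2$ one has $g_n>0$, and $H(f)\le C_n\cD(f)+C_n$ for symmetric densities $f$ on $\S_n$.
\end{Lem}

\begin{proof}
On harmonics of degree $l\ge1$ in the direction of $v_i-v_j$, the eigenvalue of $K_{ij}$ is $O(l^{-1/2})$ and has modulus less than one. So some even power of $K_{ij}$ is dominated by a multiple of the average over the group $G_{ij}\simeq SO(d)$ which rotates $v_i-v_j$.

These groups generate $SO(d(n-1))$. Indeed, for antisymmetric $A,B$ and $a=e_1-e_j$, $b=e_1-e_k$ in $\R^n$,
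\[
[A\otimes aa^T,B\otimes bb^T]=(a\cdot b)\big(AB\otimes ab^T-(AB)^T\otimes ba^T\big),
\]
and the products $AB$ span all matrices when $d\ge3$. By Baire's theorem, a finite product of the $G_{ij}$ has nonempty interior.

We now use a theorem of Ricci and Stein \cite{RS}: if a product of connected analytic submanifolds of a compact Lie group has nonempty interior, then the convolution of smooth compactly supported measures on them has a density which is H\"older continuous in $L^1$. Such a density lies in some $L^q$ with $q>1$. By Young's inequality, one of its convolution powers is bounded.

Thus a finite product $\mathbf K$ of operators $K_{ij}^2$ has a bounded kernel on $\S_n$. Iterating \eqref{eq:DV} from $u=f$ gives the entropy bound. Suppose that centered unit vectors $f_j$ had Dirichlet form tending to $0$. Then $f_j-\mathbf Kf_j\to0$. As $\mathbf K$ is compact, a subsequence would converge to a centered unit vector invariant under all $G_{ij}$, which is impossible.
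\end{proof}

\subsection{The spectral gap}

We first identify the slow eigenfunctions. By \eqref{eq:burnett} and $\av v=0$,
\begin{equation}\label{eq:flux}
\cL\av{|v|^2v}=-\tfrac12\av{|v|^2v}.
\end{equation}
Put $\mathsf a=M_4-d(d+2)$ and $\mathsf b=|\av{v\otimes v}-\mathrm{Id}|^2$, with the Hilbert--Schmidt norm. In a collision, the squared increment of $\av{v\otimes v}$ is $|v-v_*|^4\sin^2\theta/(2N^2)$. With \eqref{eq:energy} and \eqref{eq:burnett}, this gives
\[
\cL\mathsf a=-\frac{\mathsf a}2-\frac{\mathsf b}{d-1},\qquad 
\cL\mathsf b=-\frac{d\,\mathsf b}{d-1}+\frac1N\Big(\frac{\mathsf a}2+\mathsf b+d(d+2)\Big).
\]
The decay rates $x$ of this system solve $(x-\frac12)(\frac d{d-1}-\frac1N-x)=\frac1{2N(d-1)}$. For large $N$, the smaller root exceeds $1/2$, and it tends to $1/2$. So there are $c_N=O(1)$ and $c_N'=O(1/N)$ such that the $d+1$ components of
\begin{equation}\label{eq:y}
y=\sqrt N\big(\av{|v|^2v},\ \mathsf a-c_N\mathsf b-c'_N\big)
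\end{equation}
are eigenfunctions of $-\cL$, with eigenvalues in $[\frac12,\frac12+o(1)]$.

\begin{Pro}\label{pro:gap}
For large $N$, $g_N=1/2$. In particular $\inf_{n\ge2}g_n>0$.
\end{Pro}

\begin{proof}
\textbf{Step 1: bounded degree.} Fix $D$. The symmetric polynomials of degree at most $D$ are spanned by the monomials $Y_{\chi_1}\cdots Y_{\chi_j}$ of total degree at most $D$, where $Y_\chi=\sqrt N\av\chi$ and $\chi$ is not a collision invariant. By \eqref{eq:burnett}, $\cL Y_\chi+\lambda_\chi Y_\chi$ is $N^{-1/2}$ times a quadratic form in the $Y$'s. When $\cL$ acts on a monomial, a product of $i\ge2$ increments gives $N^{1-i/2}$ times a two-body polynomial average. Such an average is a constant, plus terms $N^{-1/2}Y_{\chi}$ and $N^{-1}Y_\chi Y_{\chi'}$.

Hence the matrix of $-\cL$ on these monomials converges, as $N\to\infty$, to a matrix which is triangular for the degree and has diagonal entries $\sum_a\lambda_{\chi_a}$. For some $c>0$ and large $N$, there are thus at most $d+2$ eigenvalues below $\frac12+c$. They are those of $1$ and $y$. So the gap in degree at most $D$ is at least $1/2$.

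\textbf{Step 2: large degree.} Fix a finite kernel $\tilde\beta\le\beta$ with $\tilde\Phi_5>1/2$, and mark the associated objects with a tilde. We claim that for every $A$ there is $D$ with the following property for large $N$. If $F$ is a symmetric unit eigenfunction of $-\tilde\cL$ with eigenvalue
\[
0<x\le\min\big(\tfrac12,\ A\min_{2\le n<N}\tilde g_n\big),
\]
then $F$ is not orthogonal to the polynomials of degree at most $D$.

Reversibility gives $x\ge\int F^2(-\tilde\cL M_6)/M_6\dd\pi_\infty$. By \eqref{eq:mom} and $\tilde\Phi_6>1/2$, it follows that $\int F^2\one_{M_6\le C}\dd\pi_\infty\ge2c_1$ for some $c_1>0$.

Let $n=\lfloor\delta N\rfloor$ and $k=N-n$, with $\delta=\min(1/2,c_1/4A)$. Let $\mathcal O$ be the event that $\sum_{i>k}(v_i,|v_i|^2)$ lies within $C'\sqrt n$ of $(0,dn)$. It depends only on $v_1,\dots,v_k$. By symmetry and Chebyshev's inequality for sampling without replacement, $\int_{\mathcal O}F^2\ge c_1$ if $C'$ is large.

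Let $F_k$ be the conditional expectation of $F$ given $v_1,\dots,v_k$. The Poincar\'e inequality in the last $n$ variables gives
\[
\|F-F_k\|^2\le\frac{(n-1)x}{(N-1)\tilde g_n}\le\frac{c_1}4,
\]
so $\int_{\mathcal O}F_k^2\ge c_1/4$. Let $\rho_j$ be the density, with respect to $\gamma^j$, of the $j$-particle marginal of the signed measure $F\pi_\infty$. By \eqref{eq:marg}, $\|\rho_k\|\ge c$ and $\|\rho_{k'}\|\le C$, where $k'=k+\lfloor n/2\rfloor$.

Decompose $\rho_k=\sum_{S\subset\{1,\dots,k\}}f_{|S|}(v_S)$, where $f_j$ is $\gamma$-centered in each variable and does not depend on $k$. Then $f_0=0$ and $\|\rho_k\|^2=\sum_j\binom kj\|f_j\|^2$. Thus $\|f_i\|\le C_iN^{-i/2}$ for each $i$. Since $\binom kj\le(k/k')^j\binom{k'}j$, there is $j\le J$, with $J$ independent of $N$, such that $\|f_j\|\ge cN^{-j/2}$.

Test the eigenvalue equation against $f_j(v_1,\dots,v_j)$. With scalar products taken in Gaussian $L^2$ spaces,
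\[
-x\|f_j\|^2=\frac1N\sum_{a<b\le j}(\rho_j,\tilde\cL_{ab}f_j)+\frac{N-j}N\sum_{a\le j}(\rho_{j+1},\tilde\cL_{a,j+1}f_j).
\]
Only the components of orders $j-1$ and $j$ contribute to the first sum. Only those of orders $j$ and $j+1$ contribute to the second, and those of order $j$ produce $\tilde\cA_1$ acting on the variable $a$. Hence
\[
x\|f_j\|^2=-\sum_{a\le j}(f_j,\tilde\cA_1^{(a)}f_j)+O(N^{-1/2})\|f_j\|^2 .
\]
If $F$ were orthogonal to all polynomials of degree at most $4J$, each Burnett tensor in $f_j$ would have a factor of degree at least $5$. Then $x\ge\tilde\Phi_5-o(1)$, a contradiction. This proves the claim.

\textbf{Step 3: conclusion.} There is an eigenbasis of spherical harmonics. By the claim with $A=1$, and Step 1 for $\tilde\beta$, we get $\tilde g_N\ge\min(\tilde\Phi_4,\min_{n<N}\tilde g_n)$ for large $N$. Lemma~\ref{lem:fixed} then gives $\inf_n\tilde g_n>0$. Now use the claim with $A=1/\inf_n\tilde g_n$. On symmetric harmonics of degree larger than $D$, it yields $-\cL\ge-\tilde\cL\ge1/2$. Step 1 and \eqref{eq:flux} finish the proof.
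\end{proof}

\subsection{Two Lyapunov functions}

The first function controls configurations far from equilibrium. For a weak neighbourhood $\cU$ of $\gamma$, put $\far=\{v:\mu_v\notin\cU\}$.

\begin{Lem}\label{lem:U}
Given $\cU$ and $\eta>0$, for large $N$ there is a function $0\le U\le C_{\cU,\eta}M_p$ such that, in the sense of Dynkin's formula,
\[
\cL U\le-\lambda'U-\one_\far+\eta .
\]
\end{Lem}

\begin{proof}
Take $\lambda'<\lambda''<\min(2\Phi_{1+p/2},\Phi_{p+2})$. The quadratic variation of $M_{1+p/2}$ grows at mean rate at most $CM_{p+2}/N$. By \eqref{eq:mom}, for large $A$ the function $M_*=M_{1+p/2}^2+AM_{p+2}/N$ satisfies
\[
\cL M_*\le-\lambda''M_*+C,\qquad 1\le M_*\le CM_p .
\]
We claim that there is $t_0=t_0(\cU)$ such that, for each fixed $t$ and large $N$,
\begin{equation}\label{eq:far}
P_t\one_\far\le\e^{-\lambda''(t-t_0)}M_* .
\end{equation}
We may assume $M_*(v)\le\e^{\lambda''(t-t_0)}$, and start from a uniform permutation of $v$. We may also assume that $\cU$ is defined by finitely many conditions $|\mu(\phi)-\gamma(\phi)|<\eps$, with $\hat\phi\in C_c^\infty$.

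For $u\ge t-t_0$ we have $\E M_*(V_u)\le C$. So \eqref{eq:rousset} gives $W_2(\pi_t,\pi_\infty)\le Ct_0^{-\delta}$ for some $\delta>0$. For large $t_0$ and $N$, the mean of each $\av\phi$ at time $t$ is thus within $\eps/2$ of $\gamma(\phi)$.

It remains to bound the variance. By Bobylev's identity, $P_u\av{\e^{\mathrm i\xi\cdot v}}=\E\,\e^{\mathrm i\Xi_u\cdot v}$. Here $\Xi$ is a Kac system started with $\xi$ at a uniform index and $0$ elsewhere, so that $\E|\Xi_{u,i}|^2=|\xi|^2/N$. As a function of $v_i-v_j$, this expression is even and has Hessian $O(|\xi|^2/N)$. A collision therefore changes $P_u\av\phi$ by $O(\si|v_i-v_j|^2/N)$. The martingale $P_{t-u}\av\phi(V_u)$ shows that the variance is at most $CN^{-1}\int_0^t\E M_4(V_u)\dd u$. This tends to $0$ as $N\to\infty$, because $M_4\le(NM_*)^{4/(p+2)}$. Chebyshev's inequality proves \eqref{eq:far}.

Finally take $U=\int_0^t\e^{\lambda'u}P_u\one_\far\dd u+\eps_tM_*$, where $(\lambda''-\lambda')\eps_t=\e^{\lambda't-\lambda''(t-t_0)}$. Then $\cL U\le-\lambda'U-\one_\far+C\eps_t$, and $\eps_t\to0$ as $t\to\infty$.
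\end{proof}

The second function controls fast particles. Let $\varphi$ be smooth and nondecreasing, with $\varphi(x)=0$ for $x\le0$, $\varphi(x)=\e^x$ for $x\ge1$, and $\varphi(x)\le\e^x$ everywhere. Define
\[
\phi_\ell=\ell^{-B_0}\varphi\big(\alpha(E-\ell-B_0\log\ell)\big),\qquad 
\Theta_\ell=\min(\phi_\ell,\psi_p),\qquad S_\ell=|v|^{p'}\one_{E>\ell+B_1\log\ell}.
\]
Both $\Theta_\ell$ and $S_\ell$ are nonincreasing in $\ell$.

\begin{Lem}\label{lem:theta}
There are $\alpha,B_0,B_1,\kappa>0$ such that, for large $\ell$ and all $N$,
\[
\cL\av{\Theta_\ell}+\lambda\av{\Theta_\ell}+\kappa\av{|\partial_\ell\Theta_\ell|}+\kappa\av{S_\ell}\le\ell^{-3}\e^{-\ell}+\ell^C\one_{\{\text{not $\ell$-regular}\}} .
\]
\end{Lem}

\begin{proof}
In this proof, exponents $C$ depend only on $d$ and $p$. There is $E_1=\ell+O(\log\ell)$ such that $\Theta_\ell=\phi_\ell$ for $E\le E_1$ and $\Theta_\ell=\psi_p$ for $E\ge E_1$. Once $\alpha$ and $B_0$ are fixed, choose $B_1$ so that $E_1\le\ell+B_1\log\ell$. Take $2\kappa<\min(\Phi_p-\Phi_{p'},b_0-\lambda)$. Put
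\begin{align*}
J&=\lambda\Theta_\ell+\kappa|\partial_\ell\Theta_\ell|+2\kappa|v|^{p'}\one_{E>E_1},\\
\Delta&=\cA\Theta_\ell(v,v_*)+\cA\Theta_\ell(v_*,v)+J(v)+J(v_*).
\end{align*}
The left side in the lemma is at most $\frac12\av\Delta-\kappa\av{|v|^{p'}\one_{E>E_1}}$. Order each pair so that $E\ge E_*$.

The function $\Theta_\ell-\psi_p$ is Lipschitz and semiconcave with constants $\ell^C$. Together with \eqref{eq:povzner}, this gives
\begin{equation}\label{eq:crude}
\Delta\le\Delta_0+\ell^C(1+E),\qquad \Delta_0=C|v|^{p''}(1+|v_*|)\one_{E>E_1}.
\end{equation}
Since $p''<p'$, the average of $\Delta_0$ is absorbed by $\kappa\av{|v|^{p'}\one_{E>E_1}}$. This settles the irregular case.

For a regular configuration we have
\[
\av{(1+E)\one_{E>x}}\le\ell^C\e^{-x}\quad(1\le x\le\ell),\qquad \av{\e^E\one_{E\le\ell}}\le\ell^C,\qquad \av{\e^{E/2}\one_{E\le\ell}}\le C .
\]
We show that each of the following classes of pairs contributes at most $\ell^{C-B_0}\e^{-\ell}$ to $\av{\Delta-\Delta_0}$. The lemma follows for large $B_0$.

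\emph{(a) $E\le\ell$.} Then $\Delta=0$ unless $E+E_*>\ell+B_0\log\ell$. The proportion of such pairs is at most $\ell^{-B_0}\e^{-\ell}\av{\e^E\one_{E\le\ell}}^2$, and we use \eqref{eq:crude}.

\emph{(b) $E>\ell$ and $E_*>B_0\log\ell$.} Here \eqref{eq:crude} applies directly.

\emph{(c) $E>E_1$ and $E_*\le B_0\log\ell$.} We have
\[
\cA\Theta_\ell(v,v_*)\le\cA\psi_p(v,v_*)\le-a_p|v|^p+a_{p'}|v|^{p'}+C|v|^{p''}(1+|v_*|).
\]
Put $x=\si|v|$. By \eqref{eq:energy}, $\big||v_*'|-x\big|\le|v_*|$. So $\Theta_\ell(v_*')\ne0$ forces $x\ge1+|v_*|$, and in all cases
\[
\Theta_\ell(v_*')\le x^p-x^{p'}+Cx^{p''}(1+|v_*|),
\]
the right side being nonnegative. Integrate against $\beta$, using $p''\ge2$, and add the two bounds. This gives $\Delta\le\Delta_0$ if the constant in $\Delta_0$ is large enough.

\emph{(d) $\ell<E\le E_1$ and $E_*\le B_0\log\ell$.} Since $\si^2\le1/2$, we have $E_*'<\ell$. Hence
\[
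\Delta\le\cA\phi_\ell(v,v_*)+\lambda\phi_\ell(v)+\kappa|\partial_\ell\phi_\ell(v)|.
\]
If the argument of $\varphi$ at $v$ is at most $1$, Taylor's formula and $E'\le E+E_*$ give $\Delta\le\ell^{C-B_0}\e^{\alpha E_*}$. This suffices when $\alpha\le1/2$.

Otherwise $\phi_\ell(v')\le\phi_\ell(v)\e^{\alpha(E'-E)}$ and $|\partial_\ell\phi_\ell(v)|\le\phi_\ell(v)$. Put $z=\alpha\si^2E$. By \eqref{eq:energy}, $\alpha(E'-E)$ equals $-z+\alpha\si^2E_*$ plus a symmetric variable bounded by $2\sqrt{\alpha zE_*}$. Use Hoeffding's lemma if $z\le1$, and $2\sqrt{\alpha zE_*}\le z/2+2\alpha E_*$ if $z>1$. We obtain
\[
\E\,\e^{\alpha(E'-E)}\le\exp\big(-z/2+3\alpha\min(z,1)E_*\big).
\]
Average over the partners with $E_*\le B_0\log\ell$, which make up at least half of the particles. By Jensen's inequality the result is at most $\e^{-z/2}C^{6\alpha z}\le\e^{-z/4}$, for small $\alpha=\alpha(d)$. Since $\int(1-\e^{-\alpha\si^2\ell/4})\dd\beta\to b_0>\lambda+\kappa$ as $\ell\to\infty$, the average of $\Delta$ over these partners is negative.
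\end{proof}

\section{The entropy inequality}\label{sec:ent}

This section proves the following estimate.

\begin{Pro}\label{pro:step}
There is $C$ with the following property. For every $T\ge1$ and every large enough $\ell_*$, there are $\cU$ and $C'$ such that, for $N$ and $L$ large enough and $V_0$ with density $F\in\cC_L$,
\[
\boxed{H(P_TF)\le CT\e^{-\lambda'T}L+\int_0^T\E\Big[N\av{S_\ell}+C\iota|y|^2+C'\frac L{\ell^2}\one_\far\Big](V_t)\dd t,}
\]
where $\ell=\ell(L):=\max(\ell_*,\log(N/L))$.
\end{Pro}

Replacing $F$ by $Q_sF$ and letting $s\to0$, we may assume that $F$ is smooth and positive. Throughout this section, $o(\cdot)$ refers to $N,L\to\infty$ with $T$ fixed, uniformly in $F\in\cC_L$ and $t\le T$.

\subsection{Collision trees}

Consider a binary tree with inputs $x_1,\dots,x_m\in\R^d$ at its leaves. At each internal node, let the outputs $v,v_*$ of the two children collide, and return $v'$. The output at the root defines a Markov kernel $\T$. It maps $\gamma^m$ to $\gamma$, so it is a contraction from $L^2(\gamma)$ to $L^2(\gamma^m)$. A \emph{cherry} is a node whose two children are leaves. We use a family $\mathfrak T$ which consists of:
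\begin{enumerate}[(A)]
\item the complete tree with $m_0=2^{j_0}$ leaves, in which each node applies $K_{12}^2$;
\item for given $m_1$ and $\theta_1>0$, all trees with at most $m_1$ leaves, at least $8d$ cherries, and deterministic angles in $[\theta_1,\pi/2]$.
\end{enumerate}
Let $\T_iw$ be the $\gamma$-average of $\T w$ over all inputs except the $i$-th. Put
\[
B=B_1+d+5,\qquad\varpi(E)=\e^E(1+E)^{-B},\qquad \delta(x)=\min\big(1,\min_{i\ne j}|x_i-x_j|\big).
\]

\begin{Lem}\label{lem:tree}
One can choose $j_0$, independently of $\beta_1$, so that the following holds uniformly in $\T\in\mathfrak T$.
\begin{enumerate}[(i)]
\item $\T_i$ is diagonal in the Burnett basis. Its eigenvalues lie in $[-1,1]$ and tend to $0$ as the degree grows. Moreover $|\T_iw|\le C\|w\|\sqrt{\varpi(E)}$.
\item If $\delta(x)>0$, then $\T(x,\cdot)=t_x\gamma$ with $\|t_x\|^2\le C\e^{|x|^2/2}\delta(x)^{-d}$. On this set, $t_x\in L^2(\gamma)$ is jointly continuous in $x$ and in the deterministic angles.
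\end{enumerate}
\end{Lem}

\begin{proof}
The operator $K_{12}^2$ is a collision with a random angle $\theta\in[0,\pi]$. Its second step is uniform on a sphere of dimension $d-2\ge1$ and radius at least $\sin\theta_0$. Hence $\P(\sin\theta<\eps)\le C\eps$.

By Bobylev's identity, the characteristic function at a node is $\E\hat f_1(\xi^+)\hat f_2(\xi^-)$, where $\hat f_1,\hat f_2$ are those of the children. Here $|\xi^+|=\co|\xi|$ and $|\xi^-|=\si|\xi|$. Given $\theta$, each of $\xi^\pm$ is uniform on a $(d-2)$-sphere of radius $|\xi|\sin\theta/2$.

(i) Condition on the angles. Let $a$ be the product of the factors $\co$ or $\si$ along the path to leaf $i$. By the formula above, $\T_i$ multiplies a Burnett polynomial of degree $D$ by $a^D$ times a product of values of $\mathsf P_l$. The Cauchy--Schwarz inequality and Mehler's formula give
\[
|\T_iw|^2\le\|w\|^2(1-a^4)^{-d/2}\e^{2a^2E/(1+a^2)}\le C\|w\|^2(1-a^2)^{-B-d/2}\varpi(E).
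\]
In case (B), $a$ is bounded away from $1$. In case (A), $1-a^2\ge\frac14\sin^2\theta$ for each of the $j_0$ independent angles on the path. So $\P(1-a^2<\eps)\le C\eps^{j_0/2}$, and it suffices to take $j_0>2B+d$.

(ii) At a cherry with inputs $x_i,x_j$, the decay of Bessel functions gives $|\hat f(\xi)|\le C(1+|\xi\wedge(x_i-x_j)|)^{-1/4}$. A uniform point on a sphere of positive dimension and radius $r$ lies within $\eps r$ of a given line with probability at most $C\sqrt\eps$.

Say that a node has order $a$ if $|\hat f(\xi)|\le C(1+\delta(x)|\xi|)^{-a}$. In case (B), the orders of the children add up. By the two preceding bounds, a node with a cherry as a child gains an extra $1/4$. So the root has order $d$. In case (A), we use $\E(\sin\theta)^{-1/4}<\infty$ and $\max(\co,\si)^2\ge1/2$. Each level above the cherries then adds $1/4$, so the root has order $d$ if $j_0>4d$. The output lies in the ball of radius $|x|$. Plancherel's theorem gives the bound, and dominated convergence gives the continuity.
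\end{proof}

\subsection{Conditional entropies}

Let $X$ have a density $F\in\cC_L$. Let $\rho_k$ be the density of $(X_1,\dots,X_k)$ with respect to $\gamma^k$, and put
\[
H_k=H(\rho_k),\qquad h_k=H_{k+1}-H_k,\qquad \cD_k=\cD(\rho_k).
\]
By convexity, $\cD_k\le\cD(F)$. The increment $h_k$ is the mean entropy of the law of $X_{k+1}$ given $Z=(X_1,\dots,X_k)$. By exchangeability and convexity, it is nondecreasing in $k$. We always write $n=N-k$, and we set
\[
n_0=\max(4m_0,4m_1,\lfloor N/L^2\rfloor),\qquad \Lambda=L+\log N.
\]
By \eqref{eq:marg} and the monotonicity of $h_k$, for large $L$,
\begin{equation}\label{eq:apriori}
\rho_k\le\e^{2L},\quad H_k\le2L\quad(n\ge n_0/2);\qquad h_k\le CL/n\quad(n\ge3n_0/4);\qquad \sum_{n=n_0}^N\frac1n=o(L).
\end{equation}

For $n\ge n_0$ and $\T\in\mathfrak T$ with $m$ leaves, define
\[
r_k(\T)=N^{-2}+\sup_u\E\Big[\log\T u(X_{k+1},\dots,X_{k+m})-\tfrac14\|u-1\|^2\Big],\qquad \cR=\sup_{\T\in\mathfrak T}\sum_{k\le N-n_0}r_k(\T).
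\]
The supremum runs over functions $u$ on $\R^d$, depending measurably on $Z$, such that $\frac12\le u\le\e^\Lambda$, $\gamma(u)\le1$ and $\|u-1\|^2\le2$. Taking $u=1$ shows that $r_k\ge0$. We write $\cR(t)$, $H_k(t)$, and so on, when $X=V_t$.

\begin{Lem}\label{lem:use}
Let $Y$ be the output of $\T$ with inputs $X_{k+1},\dots,X_{k+m}$. Then $\E H(\mathrm{Law}(Y|Z))\le4r_k(\T)$. For the kernel (A), moreover,
\begin{equation}\label{eq:static}
h_k\le4r_k(\T)+\frac{4m_0}{b_1}\cD_{k+m_0}.
\end{equation}
\end{Lem}

\begin{proof}
Let $g$ be the conditional density of $Y$, and let $u$ be $\sqrt g$ truncated to $[\frac12,\e^\Lambda]$. Then $\|u-1\|^2\le\min(2,H(g))$ and $\gamma(u)\le\gamma(\sqrt g)+\frac12\|\sqrt g-1\|^2=1$. We have $g\le\e^{2L}/\rho_k(Z)$ and $\P(\rho_k(Z)<\e^{-x})\le\e^{-x}$. Therefore
\[
\tfrac12\E H(g)\le N^{-2}+\E\log u(Y)\le N^{-2}+\E\log\T u\le r_k+\tfrac14\E H(g).
\]
For \eqref{eq:static}, let $g$ be the conditional density of $X_{k+1}$. In place of Jensen's inequality in the middle step, apply \eqref{eq:DV} to $\rho_{k+m_0}$ once for each internal node.
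\end{proof}

We now give two bounds on $r_k$. The first is useful when $L$ is at least of order $n$.

\begin{Lem}\label{lem:rough}
For every $\eta>0$ there are $\cU$ and $C_\eta$ such that, for large $N$ and $L$,
\[
r_k(\T)\le\big(\eta+C_\eta\P(X\in\far)\big)(1+L/N)+C_\eta/n .
\]
\end{Lem}

\begin{proof}
Put $\vartheta(x)=\min(1,A/\|t_x\|)$ and $\Xi(x)=\vartheta(x)(t_x-1)\in L^2(\gamma)$, with $\Xi=0$ where $\delta(x)=0$. Then $\|\Xi\|\le A$. Use $\log(1+z)\le\vartheta z+\log(1/\vartheta)$ with $z=\T u-1\le(t_x-1,u-1)$, and complete the square. This gives
\[
r_k\le N^{-2}+\E\big\|\E[\Xi|Z]\big\|^2+\E\log_+(\|t_x\|/A),
\]
where $\Xi$ and $t_x$ are evaluated at $x=(X_{k+1},\dots,X_{k+m})$.

For the second term, average $\Xi$ over $\lfloor n/m\rfloor$ disjoint blocks and expand the square. By exchangeability, this term is at most $CA^2/n+\E\|\int\Xi\dd\mu_X^{\otimes m}\|^2$. Now $\|\int\Xi\dd\gamma^m\|\le\|1-\vartheta\|$, which tends to $0$ as $A\to\infty$. By Lemma~\ref{lem:tree}(ii) and compactness of the set of angles, $\mu\mapsto\int\Xi\dd\mu^{\otimes m}$ is weakly continuous at $\gamma$, uniformly in $\T$. So for large $A$ and small $\cU$ this term has the required bound.

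For the last term, fix $A'$ and $\eps$, and put $c_{ij}=\log_+(\eps/|X_i-X_j|)$. For large $A$, Lemma~\ref{lem:tree}(ii) bounds this term by
\[
C\,\E\av{(|X|^2-A')_+}+C\,\E c_{12}.
\]
The average $\av{(|v|^2-A')_+}=d-\av{\min(|v|^2,A')}$ is at most $d$. It is as small as we wish outside $\far$, for large $A'$ and small $\cU$.

It remains to bound $\E c_{12}$. Fix a large integer $J$. Choose $\eps$ and $\cU$ so small that, outside $\far$, every ball of radius $\eps$ contains a proportion at most $1/(2J)$ of the particles. By the entropy inequality for $X_1$ given $X_2,\dots,X_{J+1}$, and for small $\eps$,
\[
\E\max_{2\le j\le J+1}c_{1j}\le h_J+\log(1+CJ\eps^d)\le C(1+L/N).
\]
Condition on $\mu_X$ and $X_1$. Outside $\far$, for every $x>0$, the probability that $\max_jc_{1j}>x$ is at least $J/2$ times the probability that $c_{12}>x$. Hence $\E[c_{12};X\notin\far]\le C(1+L/N)/J$.

Finally, the law of $X$ conditioned on $\far$ belongs to $\cC_{L-\log\P(\far)}$. The same entropy inequality, with a single partner, gives $\E[c_{12};X\in\far]\le C\P(\far)(1+L/N)+C/N$.
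\end{proof}

\begin{Lem}\label{lem:fine}
Let $\ell=\log(N/L)$. As $L\to\infty$ and $\ell\to\infty$, uniformly in $t\le T$,
\[
\cR(t)\le CL\e^{-\lambda't}+C\iota\,\E|y(V_t)|^2+o(L)+o(N)\,\E\av{S_\ell}(V_t),
\]
where $C$ does not depend on $T$.
\end{Lem}

\begin{proof}
Fix a small $\eta>0$. It suffices to prove the bound with an extra term $C\eta L$. We will choose large $D,R,x_0$ and small $\eta_1,\eps_0$, in this order. Multiplicative constants $C$ without subscript do not depend on these parameters or on $\eta$.

By \eqref{eq:bern}, $\P(\far)\to0$ for every $\cU$. So Lemma~\ref{lem:rough}, applied with $\eta\eps_0$, shows that the terms with $n\le L/\eps_0$ contribute at most $2\eta L+o(L)$. From now on $n\ge n_1:=\max(L/\eps_0,n_0)$. Note that $n_1\ge cN^{1/3}$, and hence $\Lambda\le2\eps_0n_1$.

Let $f=g\gamma$ and $f_m$ be the laws of $X_{k+1}$ and $(X_{k+1},\dots,X_{k+m})$ given $Z$. For an admissible $u$, put
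\[
w=u-1,\qquad\phi=\log\T u\in[-\log2,\Lambda],\qquad \sigma=H(f)+\|w\|^2 .
\]

\textbf{Step 1: reduction to independent inputs.} The entropy inequality, with $\e^z\le1+z+z^2$ for $|z|\le1$, gives
\[
\int\phi\dd f_m\le\int\phi\dd f^{\otimes m}+\frac\Lambda\eta H(f_m|f^{\otimes m})+\eta\int\frac{\phi^2}\Lambda\dd f^{\otimes m}.
\]
Since $\e^{\phi^2/\Lambda}-1\le C(\T w)^2$, a second use of the entropy inequality bounds the last term by $C\eta\sigma$. Moreover
\[
\E H(f_m|f^{\otimes m})=H_{k+m}-H_k-mh_k\le m(h_{k+m}-h_k).
\]
This telescopes in $k$. By \eqref{eq:apriori}, the middle terms add up to at most $C\Lambda L/(\eta n_1)\le\eta L$, for small $\eps_0$.

\textbf{Step 2: the conditional law is close to $\gamma$.} Suppose that $\|g-1\|_1>\eta_1$. Consider the proportion of the next $\lfloor n/2\rfloor$ particles which lie in $\{g>1\}$. With conditional probability at least $\eta_1/4$, it exceeds $\gamma(g>1)+\eta_1/4$. By \eqref{eq:apriori} and Hoeffding's inequality under the Gaussian product law,
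\[
\P(\|g-1\|_1>\eta_1)\le4\eta_1^{-1}\e^{2L-c\eta_1^2n}\le N^{-3},
\]
for small $\eps_0$. Since $\phi\le\Lambda$, this event contributes $o(1)$ in total.

\textbf{Step 3: the product integral.} Assume $\|g-1\|_1\le\eta_1$. Split $f=f_a+f_b$, where $f_a=(1+a)\gamma$ is the restriction of $f$ to $\{g\le2\}$. Let $q$ be the mass of $f_b$. Then
\[
|a|\le1,\qquad \|a\|^2+q\le C\min(\eta_1,H(f)).
\]
We expand $f^{\otimes m}$ according to the number of factors $f_b$. Fix a smooth $\Upsilon$ with values in $[0,1]$, equal to $1$ on $[0,2]$ and to $0$ beyond $3$. Put $\chi^R=\chi\,\Upsilon(E/R)$, and
\[
\mathcal Q(f)=\sum_{1\le\deg\chi\le D}\big(f(\chi^R)-\gamma(\chi^R)\big)^2,\qquad
\mathcal T(f)=\int_{x_0}^\infty\big(f(E>x)-x^{B-1}\e^{-x}\big)_+\dd x .
\]

\emph{No factor $f_b$.} Since $\phi\le\T w$ and $\gamma(w)\le0$, this term is at most $\sum_i\|\T_ia\|\|w\|+C\|a\|^2\|w\|$. The Burnett coefficients of $a$ satisfy $\gamma(a)=-q$ and
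\[
\big|\gamma(\chi a)-f(\chi^R)+\gamma(\chi^R)\big|\le\|\chi-\chi^R\|\|a\|+\|\chi^R\|_\infty q .
\]
By Lemma~\ref{lem:tree}(i), for large $D,R$ and small $\eta_1$ we get $\|\T_ia\|\le\sqrt{\mathcal Q(f)}+\eta\sqrt\sigma$. The term is thus at most $C\eta\sigma+\frac18\|w\|^2+C\mathcal Q(f)$.

\emph{One factor $f_b$.} By Jensen's inequality, $f_a\le2\gamma$ and Lemma~\ref{lem:tree}(i), each such term is at most
\[
\int\log(1+2^m\T_i|w|)\dd f_b\le C\eta q+\int\log_+\big(\sigma\varpi(E)/\eta^2\big)\dd f_b .
\]
We may assume $\sigma>0$. Let $x_1\ge x_0$ be minimal with $\sigma\varpi(x_1)\ge\eta^2$. For large $x_0$, the last integrand is at most $\sigma\varpi(x_0)/\eta^2+(E-x_1)_+$. Furthermore
\[
\int(E-x_1)_+\dd f\le\mathcal T(f)+2x_1^{B-1}\e^{-x_1}\le\mathcal T(f)+\frac{2\sigma}{x_0\eta^2}.
\]
If $x_0\ge\eta^{-3}$ and $\eta_1\varpi(x_0)\le\eta^3$, the term is at most $C\eta\sigma+\mathcal T(f)$.

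\emph{At least two factors $f_b$.} Apply the entropy inequality to $\log(1+\T|w|)$ and to the law $(f_b/q)^{\otimes2}\otimes f^{\otimes(m-2)}$. Since $qH(f_b/q)\le CH(f)+q\log(1/q)$, these terms are at most $Cq\log(\e/q)H(f)\le\eta\sigma$.

For small $\eta$, all multiples of $\|w\|^2$ are absorbed by the term $\frac14\|w\|^2$ in the definition of $r_k$. Also $\sum_k\E H(f)\le2L$. We have proved
\begin{equation}\label{eq:R1}
\cR\le C\eta L+o(L)+C\sum_{k\le N-n_1}\E\big[\mathcal Q(f)+\mathcal T(f)\big].
\end{equation}

\textbf{Step 4: passing to the empirical measure.} Let $\mu'$ be the empirical measure of the last $n$ particles, so that $f=\E[\mu'|Z]$. Given $\mu_X$, these particles are a uniform sample without replacement. By convexity,
\[
\E\mathcal Q(f)\le\E\mathcal Q(\mu_X)+C_{D,R}/n .
\]
For $\mathcal T$, put $p_x=x^{B-3}\e^{-x}$ and $\vartheta=\min(1,p_x/\mu_X(E>x))$. Given $\mu_X$, the variable $\vartheta\mu'(E>x)$ has mean at most $p_x$ and variance at most $p_x/n$. Hence
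\[
\E\big(\mu'(E>x)-x^2p_x\big)_+\le\E\big(\mu_X(E>x)-p_x\big)_++\frac2{nx^2}.
\]
For $x_0\le x\le\ell+B_1\log\ell$ we have $p_x\ge10\gamma(E>x)$ and $Np_x\ge L\ell^2$. By \eqref{eq:marg} and Chernoff's bound, the expectation on the right is then at most $C\e^{L-cL\ell^2}$. Larger values of $x$ contribute at most $\E\av{E\one_{E>\ell+B_1\log\ell}}=o(1)\E\av{S_\ell}$ to the integral. So \eqref{eq:R1} and \eqref{eq:apriori} give
\begin{equation}\label{eq:R2}
\cR\le C\eta L+o(L)+o(N)\E\av{S_\ell}+CN\,\E\mathcal Q(\mu_X).
\end{equation}

\textbf{Step 5: decay of the low modes.} In this step, exponents $C$ and implied constants may depend on $D$. Put $Z_\chi=\av{\chi^\ell}$ for $1\le\deg\chi\le D$. Recall that $L/N=\e^{-\ell}$, and note that $\gamma(\chi^\ell)=o(\e^{-\ell})$. Applying \eqref{eq:bern} to $\chi^R-\chi^\ell$ gives, for large $R$,
\[
N\,\E\mathcal Q(\mu_X)\le2N\sum_\chi\E Z_\chi^2+\eta L+o(L).
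\]
Apply \eqref{eq:bern} also to $\sum_\chi e_\chi\chi^\ell$, with $(e_\chi)$ in a $\frac12$-net of the unit sphere. For large $L$ and $\ell$ this gives, at all times,
\begin{equation}\label{eq:Z}
\E\Big(\sum_\chi Z_\chi^2\Big)^2\le C\e^{-2\ell},
\end{equation}
with a constant independent of $D$.

We have $\cA\chi^\ell=\cA\chi$ when $E,E_*\le\ell$, and always $|\cA\chi^\ell|\le\ell^C(1+E+E_*)$. So \eqref{eq:burnett} gives
\[
\cL Z_\chi=-\lambda_\chi Z_\chi+O\Big(\sum_{\chi'}Z_{\chi'}^2+\ell^C\av{E\one_{E>\ell}}\Big).
\]
By \eqref{eq:Z} and \eqref{eq:irr}, the error has $L^2$ norm at most $\ell^C\e^{-\ell}$. The squared increment of $\chi^\ell$ in a collision is $O(\si^2(1+E+E_*)^D)$ if $E,E_*\le\ell$, and at most $\ell^C\si^2(E+E_*)$ otherwise. By \eqref{eq:irr} again, the martingale part of $Z_\chi$ has variance $O(T/N)$. Therefore
\[
N\,\E Z_\chi(V_t)^2\le2\e^{-2\lambda_\chi t}N\,\E Z_\chi(V_0)^2+o(L).
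\]
By \eqref{eq:Z}, the modes with $2\lambda_\chi>\lambda$ contribute $CL\e^{-\lambda't}+o(L)$ in total. For collision invariants, $Z_\chi=O(\av{E\one_{E>\ell}})$, which contributes $o(L)$.

If $\iota=1$, the slow modes remain. For them, \eqref{eq:y} gives
\[
|Z_\chi|\le C\big(N^{-1/2}|y|+\mathsf b+N^{-1}+\av{E^2\one_{E>2\ell}}\big).
\]
Here $N\,\E\mathsf b^2=o(L)$ by \eqref{eq:Z} and \eqref{eq:irr}. Also $\av{E^2\one_{E>2\ell}}^2=o(1)\av{S_\ell}$, because $p'>8$. Inserting these bounds in \eqref{eq:R2} completes the proof.
\end{proof}

\subsection{The hierarchy of marginals}

\begin{Lem}\label{lem:hier}
One can choose $\beta_1,m_1,\theta_1$ and $C$, independently of $T\ge1$, so that
\[
H(P_TF)\le C\e^{-\lambda'T}L+C\int_0^T\e^{-\lambda'(T-t)}\cR(t)\dd t+o(L).
\]
\end{Lem}

\begin{proof}
Write $H=H(P_tF)$ and $\cD=\cD(P_tF)$, so that $H'=-\frac{N-1}2\cD$. Indices such as $\delta N$ are rounded down.

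\textbf{Step 1: from the full law to a marginal.} Let $k_0=N-n_0$. Let $F_{k_0}$ be the density of the first $k_0$ particles with respect to $\pi_{\infty,k_0}$. Let $G$ be the conditional density of the other particles on their sphere of conservation laws. Then $H=H(\rho_{k_0}\gamma^{k_0}|\pi_{\infty,k_0})+\E H(G)$.

Apply the entropy inequality to the last $n_0$ particles and to the function $-\frac12\log\Gamma_{n_0}$ of their momentum and energy. With \eqref{eq:marg} and \eqref{eq:apriori}, we get
\[
H(\rho_{k_0}\gamma^{k_0}|\pi_{\infty,k_0})\le H_{k_0}+2H_{n_0}+C=H_{k_0}+o(L).
\]
If $n_0=4\max(m_0,m_1)$, Lemma~\ref{lem:fixed} gives $\E H(G)\le C\cD+C$. Otherwise $n_0\le N/L^2$. Where $F_{k_0}\ge\e^{-L}$ we have $G\le\e^{2L}$, so Proposition~\ref{pro:gap} gives
\[
H(G)\le CL\,\mathrm{Var}\sqrt G\le CLn_0\cD(G).
\]
The set $\{F_{k_0}<\e^{-L}\}$ contributes at most $2L\e^{-L}$. In both cases, $\E H(G)\le o(N)\cD+C$. Summing \eqref{eq:static}, we obtain for $k_1\le k_0$
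\[
H\le H_{k_1}+\Big(\frac{4m_0}{b_1}(N-k_1)+o(N)\Big)\cD+4\cR+o(L).
\]
Take $k_1=(1-\delta_1)N$, with $4m_0\delta_1/b_1\le1/(8\lambda')$. Then
\begin{equation}\label{eq:top}
H'\le-2\lambda'\big(H-H_{k_1}-4\cR\big)+o(L).
\end{equation}
If $b_0=\infty$, we can choose $b_1$ so large that $\delta_1=1$ is allowed, since $m_0$ does not depend on $\beta_1$. Then $H_{k_1}=0$, and Gronwall's lemma concludes. From now on $b_0<\infty$ and $\delta_1\le1/2$.

\textbf{Step 2: small marginals.} Fix $\lambda_1\in(\lambda',b_0)$. We show that there are $T_0$ and $\delta_0$ such that, with $\kappa_0=\e^{-\lambda_1T_0}$ and for each fixed $\delta\le\delta_0$,
\begin{equation}\label{eq:small}
H_{\delta N}(t+T_0)\le H_{\kappa_0\delta N}(t)+C\delta\,\cR(t)+o(L).
\end{equation}
The times, pairs and angles of the collisions in $[t,t+T_0]$ form a random graph, independent of $X=V_t$. For $i\le\delta N$, explore the history of particle $i$ backwards in time. Let $A_i$ be its set of ancestors at time $t$. Call $i$ \emph{good} if this history is a tree of type (B) and $A_i$ is disjoint from every other $A_j$, $j\le\delta N$. Otherwise call it \emph{bad}.

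As $N\to\infty$, the history converges to a Yule tree of rate $b_0$. This tree has $j$ leaves with probability at most $\e^{-b_0T_0}$. Splitting a leaf increases the number of cherries, unless the leaf belongs to a cherry. So a tree with $j$ leaves has fewer than $8d$ cherries with conditional probability at most $C^j/j!$. Such trees contribute at most $C\e^{-b_0T_0}$ to $\E|A_i|$. Choose $T_0$ so that this is at most $\kappa_0/4$.

Next choose $m_1$ large and $\theta_1$ small, so that the other trees outside (B) contribute at most $\kappa_0/4$. The set $A_i$ meets $A_j$ exactly when $j$ descends from $A_i$. The exploration of $A_i$, and then of its descendants, is dominated by a Yule process of duration $2T_0$. By symmetry, overlaps therefore contribute at most $C_{T_0}\delta$. Choose $\delta_0$ so that $C_{T_0}\delta_0\le\kappa_0/4$ and $(1+m_1)\delta_0\le1/4$.

Thus $\E[|A_i|;i\text{ bad}]\le\frac34\kappa_0+o(1)$. The sizes of these explorations have bounded moments, and two explorations meet with probability $O(1/N)$. So the covariances of the variables $|A_i|\one_{i\text{ bad}}$ tend to $0$. With probability $1-o(1)$, the set $S=\bigcup_{i\text{ bad}}A_i$ has at most $\kappa_0\delta N$ elements.

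By convexity, we may condition on the graph. The conditional entropy of the first $\delta N$ particles is always at most $2L$, so the exceptional graphs contribute $o(L)$. For the other graphs, the bad velocities are obtained from $X_S$ by a kernel which maps the Gaussian product law to the Gaussian product law. The good velocities are outputs of trees $\T^{(i)}$, whose inputs are disjoint from each other and from $S$.

Use data processing and the chain rule. The entropy is at most $H_{|S|}(t)$, plus the entropy of each good output given $X_S$ and the inputs of the previous good trees. At most $N/4$ particles are conditioned on, and further conditioning increases the mean entropy. By Lemma~\ref{lem:use}, each good output thus costs at most $4r_k(\T^{(i)})$, for every $k\in[N/4,N/2]$. Averaging over $k$ bounds this cost by $C\cR(t)/N$. This proves \eqref{eq:small}.

\textbf{Step 3: intermediate marginals.} Let $Z=(X_1,\dots,X_{k-1})$, and let particles $k$ and $k+1$ collide. Write $H(\cdot)$ for the entropy of a joint law. Symmetry, superadditivity and data processing give
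\[
2H(Z,X_k')\le H(Z)+H(Z,X'_k,X'_{k+1})\le H_{k-1}+H_{k+1}.
\]
Differentiate $H_k$. For collisions with an outside particle, use $\int(\rho'-\rho_k)\log\rho_k\le H(\rho')-H_k$, where $\rho'$ is the marginal after the collision. This yields
\[
H_k'\le-\frac{k(k-1)}{2N}\cD_k+\frac{b_0k(N-k)}{2N}(H_{k+1}-2H_k+H_{k-1}).
\]
For $\delta_0N/2\le k\le k_0$, inequality \eqref{eq:static} bounds the first term by $-c_1N(h_{k-m_0}-4r_{k-m_0})$, with $c_1>0$.

Let $\Psi$ be a smooth probability density supported in $[0,\frac12\min(\delta_0,\delta_1)]$. Put $x(u)=\delta_0/2+c_1u$, define $T_1$ by $x(T_1)=1-\delta_1$, and set
\[
\mathcal H(u)=\frac1N\sum_k\Psi\big(k/N-x(u)\big)H_k(t+u),\qquad 0\le u\le T_1 .
\]
Differentiate and sum by parts, using $H_k\le2L$. The second differences contribute $O(L/N)$. The terms $h_{k-m_0}$ cancel the derivative of $\Psi$, up to $O(L/N)$. So $\mathcal H'(u)\le C\cR(t+u)+O(L/N)$. Since $H_k$ is nondecreasing in $k$,
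\begin{equation}\label{eq:mid}
H_{k_1}(t+T_1)\le H_{\delta_0N}(t)+C\int_t^{t+T_1}\cR(u)\dd u+o(L).
\end{equation}

\textbf{Step 4: conclusion.} Combine \eqref{eq:mid} with iterates of \eqref{eq:small}, and finish with $H_{\delta N}\le C\delta L$. Setting $\cR=0$ at negative times, we get
\[
H_{k_1}(t)\le C\e^{-\lambda_1t}L+C\int_{t-T_1}^t\cR(u)\dd u+C\sum_{j\ge1}\kappa_0^j\,\cR(t-T_1-jT_0)+o(L).
\]
Insert this in \eqref{eq:top} and apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:step}]
If $\log(N/L)\ge\ell_*$, combine Lemmas~\ref{lem:hier} and~\ref{lem:fine}. Otherwise $N\le\e^{\ell_*}L$ and $\ell=\ell_*$. Lemma~\ref{lem:rough} then gives
\[
\cR(t)\le2\e^{\ell_*}L\big(\eta+C_\eta\P(V_t\in\far)\big)+o(L).
\]
Take $\eta=\e^{-\ell_*-\lambda'T}$ and apply Lemma~\ref{lem:hier}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:H}}

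Put $\M=\E M_p(V_0)\ge1$. Fix $\lambda_2\in(\lambda,\lambda')$. With the constant of Proposition~\ref{pro:step}, choose $T$ so large that
\[
CT\e^{-\lambda'T}\le\tfrac14\e^{-\lambda_2T},\qquad \lambda+T^{-1}\log4\le\lambda',\qquad T^{-1}\le\kappa .
\]
We will then choose $\ell_*$, $\cU$, the parameter $\eta$ of Lemma~\ref{lem:U}, and a threshold $L_*$, in this order. We take $\cU$ so small that all configurations outside $\far$ are $\ell_*$-regular.

\textbf{Step 1: splitting the law.} Let $1/\eps$ be a large integer, and let $G\in\cC_L$ with $L$ large. We claim that $G$ is a finite convex combination $\sum p_jG_j$ with
\[
G_j\in\cC_{L^{(j)}},\qquad L^{(j)}\le2L,\qquad \sum_jp_jL^{(j)}\le H(G)+4\eps L .
\]
For $1\le j\le1/\eps$, let $A_j=\{(j-1)\eps L<\log G\le j\eps L\}$, and add $\{G\le1\}$ to $A_1$. For each $A_j$ of $G$-mass at least $\eps^2$, take the piece $(1-\eps)G\one_{A_j}$, with $L^{(j)}=j\eps L+2\log(1/\eps)$. The remainder has mass between $\eps$ and $2\eps$, and we give it $L^{(0)}=L+\log(1/\eps)$. The claim follows from $\int G\log_+G\le H(G)+1$.

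We now attach random labels to the process, starting from $L_0=L$. Let $\cG_n$ be generated by the labels drawn up to time $nT$. Suppose that, given $\cG_n$, $V_{nT}$ has a density in $\cC_{L_n}$. If $L_n<L_*$, stop and put $\tau=nT$. Otherwise split the conditional density $G$ of $V_{(n+1)T}$ as above. Draw the label $j$ with probability $(p_jG_j/G)(V_{(n+1)T})$, and put $L_{n+1}=L^{(j)}$. Given $\cG_{n+1}$, the density is then $G_j$. The process $V$ remains Markov in the filtration enlarged by the labels.

Write $\ell_n=\ell(L_n)$ and $\Omega_n=L_n/\ell_n^2$, and extend them as step functions of time. Since $L_{n+1}\le2L_n$,
\[
\ell_{n+1}\ge\ell_n-1,\qquad \ell_{n+1}^{-2}\le2\ell_n^{-2},\qquad\Omega_{n+1}\le4\Omega_n .
\]
For small $\eps$ and large $L_*$, Proposition~\ref{pro:step} gives on $\{\tau>nT\}$
\begin{equation}\label{eq:rec}
\begin{gathered}
\E[L_{n+1}|\cG_n]\le\tfrac12\e^{-\lambda_2T}L_n+\E\Big[\int_{nT}^{(n+1)T}\mathsf R_t\dd t\,\Big|\,\cG_n\Big],\\
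\mathsf R=N\av{S_{\ell_n}}+C\iota|y|^2+C'\Omega_n\one_\far .
\end{gathered}
\end{equation}
Fix a multiple $t_*$ of $T$, and put $\I[X]=\E\int_0^{\tau\wedge t_*}\e^{\lambda t}X_t\dd t$. All such quantities below are finite. Until $L_*$ is fixed, no constant depends on $t_*$ or $L_*$.

\textbf{Step 2: far configurations and fast particles.} In this step, $C$ does not depend on $\ell_*$ or $\eta$, and $C'$ does not depend on $\eta$. On $[nT,(n+1)T)$, consider the processes
\[
\e^{\lambda t}\,4^{t/T-n}\,\Omega_nU(V_t)\qquad\text{and}\qquad \e^{\lambda t}N\av{\Theta_{\ell_n-(t/T-n)}}(V_t).
\]
At multiples of $T$ they can only jump downwards. Dynkin's formula and Lemmas~\ref{lem:U} and~\ref{lem:theta} give
\begin{align}
\I[\Omega\one_\far]&\le C_{\cU,\eta}L\M+4\eta\,\I[\Omega],\label{eq:I1}\\
\I[N\av{S_\ell}]&\le CN\M+C\ell_*^{-1}\I[\Omega]+C'\,\I[\Omega\one_\far].\label{eq:I2}
\end{align}
In \eqref{eq:I2} we used $N\e^{-\ell_n}\le L_n$. Irregular configurations are handled by \eqref{eq:irr}, conditionally on $\cG_n$, when $\ell_n>\ell_*$. They belong to $\far$ when $\ell_n=\ell_*$.

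Multiplying \eqref{eq:rec} by $2\ell_n^{-2}\e^{\lambda nT}$ and summing gives
\begin{equation}\label{eq:I3}
\I[\Omega]\le CL+C\,\I[\ell^{-2}\mathsf R].
\end{equation}
If $\iota=1$, write $y(V_t)=\bar y_t+z_t$, with $\bar y_t=P_ty(V_0)$. Then $|\bar y_t|^2\le\e^{-t}|\bar y_0|^2$ and $|\bar y_0|^2\le CNM_p(V_0)^{8/p}$. Distinguishing whether $\ell_*|\bar y_t|^2\le L_n$ or not, we get
\[
\ell_n^{-2}|\bar y_t|^2\le\ell_*^{-1}\Omega_n+\e^{-t}|\bar y_0|^2\,\ell\big(\ell_*\e^{-t}|\bar y_0|^2\big)^{-2}.
\]
Since $p>8$, the integral of the last term against $\e^t\dd t$ is at most
\[
C'|\bar y_0|^2\big(1+\log_+(|\bar y_0|^2/N)\big)\le C'NM_p(V_0).
\]
Choose $\ell_*$ large and then $\eta$ small. Then \eqref{eq:I1}--\eqref{eq:I3} give, with constants now depending on these choices,
\begin{equation}\label{eq:I4}
\I[\Omega]+\I[N\av{S_\ell}]\le CL\M+C\iota\,\I[|z|^2].
\end{equation}

\textbf{Step 3: fluctuations of the slow modes.} Let $\iota=1$ and $q=p'/4$, so that $q/2>\lambda'>1$. The process $z$ starts from $0$ and has a linear drift with rates at least $1/2$. Its jumps are $O(N^{-1/2}\si(1+|v|^4+|v_*|^4))$. By Taylor's formula and Young's inequality, the drift of $|z|^q$ is at most
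\[
-\tfrac q2|z|^q+C|z|^{q-2}M_8+CM_{4q}\le-\lambda'|z|^q+CM_{p'} .
\]
Thus $\I[|z|^q]\le C\,\I[M_{p'}]$. By \eqref{eq:slack}, $\I[M_{p'}]\le C\M+C\,\I[1]$. Hence
\begin{equation}\label{eq:I5}
\I[|z|^2]\le C\M+C\,\I[1].
\end{equation}
We also record that $|\bar y|^2\le1+\min(|\bar y|^2,|\bar y|^q)$, that $\E|\bar y_0|^2\le CL\M$, and that $\E|\bar y_0|^q\le C(L\M)^{q/2}$.

\textbf{Step 4: the stopping time.} Fix $\nu\in(1,\lambda_2/\lambda)$. Put $x_n=L\M\e^{-\lambda nT}$ and $\mathsf L_n=\E[L_n;\tau>nT]$. Iterate \eqref{eq:rec}, using \eqref{eq:I4} and Step 3. For both values of $\iota$ we obtain, for $nT\le t_*$,
\[
\mathsf L_n\le C\min(x_n,x_n^\nu)+\mathsf r_n,\qquad \sum_{nT\le t_*}\e^{\lambda nT}\mathsf r_n\le CL\M+C\,\I[1],
\]
with $\mathsf r_n\ge0$. Since $\P(\tau>nT)\le\min(1,\mathsf L_n/L_*)$,
\[
\I[1]\le C\sum_{n\ge0}\e^{\lambda nT}\min(1,x_n^\nu)+\frac C{L_*}\big(L\M+\I[1]\big)\le CL\M+\frac C{L_*}\I[1].
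\]
Fix $L_*$ large enough to absorb the last term, and let $t_*\to\infty$. We conclude that
\[
\E\,\e^{\lambda\tau}\le CL\M,\qquad \mathsf L_n\le Cx_n .
\]
Given the labels, $V_\tau$ has a symmetric density bounded by $\e^{L_*}$. By Proposition~\ref{pro:gap}, its entropy after a further time $u$ is at most $\e^{L_*-u}\le\e^{L_*-\lambda u}$. Convexity of the entropy now gives
\[
H(\pi_{nT}|\pi_\infty)\le\mathsf L_n+\e^{L_*}\e^{-\lambda nT}\,\E\,\e^{\lambda\tau}\le CL\M\e^{-\lambda nT}.
\]
The entropy is nonincreasing in time, so the theorem follows.\qed

\subsection{Proof of Theorem~\ref{th:W}}

The sphere $\S_N$ has dimension less than $dN$ and squared diameter $\pi^2dN$. For large $N$, its Ricci curvature is at least $1/2$. The Li--Yau inequality \cite{LiY} states that a positive solution of the heat equation satisfies, for $s\le1$,
\[
u(s,x)\le u(2,x')\,(2/s)^{dN/2}\,\e^{\mathrm{dist}(x,x')^2/4}.
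\]
Integrating in $x'$ shows that $\pi_0Q_s$ has a density in $\cC_L$, with $L=CN\log(2/s)$.

The function $M_p$ is convex and homogeneous, so its spherical Laplacian is at most its Euclidean Laplacian, which is at most $CM_p$. Hence $\pi_0Q_s(M_p)\le C\M$ for $s\le1$. Since $Q_s$ and $P_t$ commute, Theorem~\ref{th:H} gives
\[
H(\pi_tQ_s)\le CN\log(2/s)\,\M\,\e^{-\lambda t},\qquad 0<s\le1 .
\]

We use two results of Otto and Villani \cite{OV}, written for our normalized cost, which is smaller than the normalized geodesic cost. The first is Talagrand's inequality $NW_2(\mu,\pi_\infty)^2\le4H(\mu)$. The second bounds the Wasserstein speed of the heat flow by the square root of its entropy dissipation. By the Cauchy--Schwarz inequality, it gives $NW_2(\mu Q_s,\mu Q_{2s})^2\le sH(\mu Q_s)$. Summing over $s=2^{-j}$,
\[
W_2(\pi_t,\pi_\infty)\le C\sum_{j\ge0}\big(2^{-j}(j+1)\,\M\,\e^{-\lambda t}\big)^{1/2}\le C\sqrt{\M}\,\e^{-\lambda t/2}.
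\]
This is the announced bound.\qed

\subsection{Two counter-examples}

We prove Proposition~\ref{pro:opt}. Here $p>2$ is again arbitrary.

\textbf{The exponent cannot exceed $1$.} Take $\lfloor N/3\rfloor$ triples of velocities $(2a,-a,-a)$ along a fixed axis, and leave the other particles at rest. Choose $a$ to normalize the energy, and symmetrize. All moments are bounded uniformly in $N$, and $|\av{|v|^2v}|\ge c$. By \eqref{eq:flux}, the mean of $\av{|v|^2v}$ has norm at least $c\,\e^{-t/2}$ at time $t$, while it vanishes at equilibrium. The fourth moments stay bounded by \eqref{eq:mom}. The Cauchy--Schwarz inequality therefore gives $W_2(\pi_t,\pi_\infty)\ge c\,\e^{-t/2}$.

\textbf{The exponent cannot exceed $\Phi_p$.} Let $\Sigma$ be the subordinator which jumps by $-\log\co^2$ at rate $\co^2\beta(\mathrm d\theta)$ and by $-\log\si^2$ at rate $\si^2\beta(\mathrm d\theta)$. Then $\E\,\e^{-r\Sigma_t}=\e^{-t\Phi_{2+2r}}$. Take $r=p/2-1$ and $a=\frac{\mathrm d}{\mathrm dr}\Phi_{2+2r}>0$. By Cram\'er's theorem,
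\[
\P(\Sigma_t\le at)=\e^{-(\Phi_p-ra)t+o(t)}.
\]
Fix a large $t$, and a smooth convex $\psi$ with $(x-2t^2)_+\le\psi(x)\le(x-t^2)_+$. The functions $\psi^{(u)}(x)=\E[\e^{\Sigma_u}\psi(x\e^{-\Sigma_u})]$ are convex and vanish at $0$, so they are superadditive. They satisfy
\[
\partial_u\psi^{(u)}(x)=\int\big(\psi^{(u)}(\co^2x)+\psi^{(u)}(\si^2x)-\psi^{(u)}(x)\big)\beta(\mathrm d\theta).
\]
By \eqref{eq:energy}, Jensen's inequality and superadditivity, $\cL\av{\psi^{(u)}(|v|^2)}\ge\av{\partial_u\psi^{(u)}(|v|^2)}$. Hence
\[
\E\av{\psi(|V_t|^2)}\ge\E\av{\psi^{(t)}(|V_0|^2)}.
\]

Let $N=\lceil8t^2\e^{at}\rceil$ and $R^2=dN/2$. With probability $R^{-2r}$, give two uniformly chosen particles opposite velocities of norm $R$, and leave the others at rest. With the remaining probability, start from $\pi_\infty$. Then $\E M_p(V_0)\le C$, and
\[
\E\av{\psi(|V_t|^2)}\ge\tfrac d2R^{-2r}\,\P(\Sigma_t\le at)=\e^{-\Phi_pt+o(t)}.
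\]
Finally $\psi(|v|^2)\le4(|v|-t/2)_+^2$. The function $\av{(|v|-t/2)_+^2}^{1/2}$ is $1$-Lipschitz for our cost. By \eqref{eq:marg}, its $L^2(\pi_\infty)$ norm is at most $C\e^{-ct^2}$. The triangle inequality gives $W_2(\pi_t,\pi_\infty)^2\ge\e^{-\Phi_pt+o(t)}$. Together with Theorem~\ref{th:W}, this proves Proposition~\ref{pro:opt}.\qed

\end{document}
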